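# Root subgroup factorization of unitary loops from a trace inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pickrell and Pittman-Polletta showed that a smooth loop in a simply connected compact Lie group has a triangular factorization if and only if it has a root subgroup factorization with rapidly decreasing parameters. We give a short proof, including the polynomial case and the formulas in the central extension. Convergence of the expansion and decay of its parameters both follow from one elementary trace inequality. The proof also replaces the periodicity hypothesis by a growth condition, which we show is necessary.

## 1. Introduction

**Previous results.** Coordinates on finite-dimensional Schubert cells built from root $SU(2)$-subgroups appear in Lu [L] and, for loop groups, in Pickrell [P1]. The factorization of smooth loops is due to Pickrell [P2] for $SU(2)$, and to Pickrell and Pittman-Polletta [PP, Theorems 3.1, 3.2, 4.1] in general. Caine and Pickrell [CP] adapt the same scheme of proof to noncompact groups. Throughout, theorem numbers and comparisons refer to the May 2009 arXiv text of [PP].

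For $SU(2)$ the products in question are nonlinear Fourier series [TT, AMT]. Mnatsakanyan [M] derives decay of their coefficients from smoothness, under an outerness hypothesis, by Riemann–Hilbert methods. An $SU(2n)$-valued transform is studied in [ABOT]. I know of no proof for general groups by a method other than that of [PP].

That proof first treats polynomial loops, by coordinates on finite cells and a computation with minors. For smooth loops it obtains a triangular factorization from the kernel and index of a Toeplitz operator. It obtains the parameters by polynomial approximation, a product formula in the central extension, and compactness in a weighted sequence space. In the arXiv text this last argument stops at absolute summability.

**What is new.**

1. The main implication, from triangular factorization to a convergent product with rapidly decreasing parameters, follows from the trace inequality in Lemma 1. It needs no finite-dimensional case, central extension, operator inversion or compactness argument.
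2. The Toeplitz argument is replaced by the scalar $\bar\partial$-equation. The polynomial theorem becomes a short corollary of the smooth one.
3. Periodicity of the reduced word, which [PP] suggests may be essential, is not needed. The exact requirement is condition (G) below.

Removing one factor at a time is the familiar layer stripping of nonlinear Fourier analysis. Lemma 1 is in the spirit of perturbation bounds for the QR factorization [S]. Lemmas 2 and 3 are standard facts, proved here for completeness. Section 5 is a condensed form of the corresponding argument in [PP]. No result of [PP] is assumed.

## 2. Statements

### Groups

Let $K$ be a simply connected compact Lie group with complexification $G$. As in [PP] we take its Lie algebra to be simple; products are treated factor by factor. Fix a maximal torus $T$, and put $\mathfrak a=i\mathfrak t$, $A=\exp\mathfrak a$ and $H=TA$. Let $U^\pm$ be opposite maximal unipotent subgroups normalized by $H$. Embed $G\subset SL_d(\mathbb C)$ so that $K$ is unitary, $H$ is diagonal and $U^+$ is upper triangular.

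Write $LX=C^\infty(S^1,X)$, and let $*$ be the pointwise adjoint. A loop is *holomorphic* if it extends holomorphically to the unit disc $D$. The extension is then smooth on $\bar D$. Put
$$N^+=\{u\in LG:\ u\text{ is holomorphic and }u(0)\in U^+\},\qquad N^-=(N^+)^*,$$
with Lie algebras $\mathfrak n^\pm$. A *triangular factorization* is an expression
$$g=lmau,\qquad l\in N^-,\ m\in T,\ a\in A,\ u\in N^+.$$
It is unique by Liouville's theorem.

On the set of loops having such a factorization, *the factors depend continuously on the loop*. Indeed, by [PS, Theorem 8.1.2], the map $(g_-,g_+)\mapsto g_-g_+$ is a diffeomorphism onto an open subset of $LGL_d(\mathbb C)$. Here $g_+$ and $g_-$ extend holomorphically and invertibly inside and outside the circle, and $g_-(\infty)=1$. One then applies the Gauss decomposition to $g_+(0)=l(\infty)\,ma\,u(0)$. This fact is not needed for the equivalences in Theorems A and B.

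### Roots

The affine root $\alpha+q\delta$ has root space $z^q\mathfrak g_\alpha$, where $\mathfrak g_0=\mathfrak h$. It is positive if this space lies in $\mathfrak n^+$.

Let $r_1,r_2,\dots$ be an infinite reduced word in the affine Weyl group, with corresponding simple roots $\gamma_j$. Put
$$w_n=r_n\cdots r_1,\qquad \tau_j=w_{j-1}^{-1}\gamma_j=\beta_j+q_j\delta,$$
where $\beta_j$ is a root of $\mathfrak g$. As in any Coxeter group, $\tau_1,\dots,\tau_n$ are distinct and are exactly the positive roots made negative by $w_n$. Since $w_j$ fixes $\delta$, it makes all of $\beta_j+\delta,\dots,\beta_j+q_j\delta$ negative. Hence $q_j\le j$.

Let $U$ be $U^+$ or $U^-$, with Lie algebra $\mathfrak u$. The word is *adapted to $U$* if the $-\tau_j$ are exactly the roots of $L\mathfrak u\cap\mathfrak n^-$. Thus the $\tau_j$ enumerate

- $\{q\delta-\alpha:\alpha>0,\ q\ge1\}$ when $U=U^+$;
- $\{q\delta+\alpha:\alpha>0,\ q\ge0\}$ when $U=U^-$.

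Our growth condition is
$$j\le C(1+q_j)^p\quad\text{for some }C,p\text{ and all }j.\tag{G}$$
Examples are given by the walls crossed by a generic ray from the fundamental alcove, in a regular dominant or antidominant direction.

The words of [PP] satisfy (G). Their word for $U^+$ has a period $\ell$ with $w_\ell$ a translation. So $\tau_{j+\ell}=w_\ell^{-1}\tau_j$ differs from $\tau_j$ by an integer multiple of $\delta$ depending only on $j$ modulo $\ell$. The multiple is positive because the $\tau_j$ are distinct positive roots. Hence $j\le\ell(1+q_j)$. Their word for $U^-$ is obtained by prefixing a reduced word for the longest element of the finite Weyl group. This only prefixes finitely many zeros to $(q_j)$.

Choose $e_j$ in the root space of $\tau_j$ so that $e_j$, $f_j=e_j^*$ and $h_j=[e_j,f_j]$ form an $\mathfrak{sl}_2$-triple. The phase of $e_j$ is arbitrary. Let $i_j:SL_2(\mathbb C)\to LG$ be the resulting homomorphism. Put $b_j(\zeta)=(1+|\zeta|^2)^{-h_j/2}\in A$ and
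$$\kappa_j(\zeta)=i_j\!\left(\frac1{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&-\bar\zeta\\ \zeta&1\end{pmatrix}\right)=\exp(\zeta f_j)\,b_j(\zeta)\exp(-\bar\zeta e_j)\in LK.\tag{1}$$

### The theorems

**Theorem A.** *Fix a word adapted to $U$ and satisfying* (G). *For $k\in LK$ the following are equivalent.*

**(a)** *For every irreducible representation of $G$ and every nonzero $U$-fixed vector $v$ in it, $k^{-1}v$ is holomorphic and has no zero in $D$. Its value at $0$ is a positive multiple of $v$ modulo vectors of higher weight.*

**(b)** *$k=\lim_{n\to\infty}\kappa_n(\zeta_n)\cdots\kappa_1(\zeta_1)$ for a rapidly decreasing sequence $(\zeta_j)$.*

**(c)** *$k=lau$ with $l\in LU\cap N^-$, $a\in A$ and $u\in N^+$.*

*The limit in* (b) *exists in $C^\infty$ for every rapidly decreasing sequence. The sequence is determined by $k$, and $a=\prod_j b_j(\zeta_j)$.*

*If $k$ is a Laurent polynomial, the equivalence also holds in the following form. In* (a), *$k^{-1}v$ is a polynomial in $z$ and the nonvanishing condition is omitted. In* (b), *the product is finite. In* (c), *$l$ is a polynomial in $z^{-1}$.*

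Write $\mathcal K(U)$ for the set of loops satisfying (a)–(c). The loops called $k_1$ and $k_2$ in [PP] are those in $\mathcal K(U^-)$ and $\mathcal K(U^+)$ respectively.

For $U=U^+$ the words "modulo vectors of higher weight" are vacuous. For $U=U^-$ they correct a misprint in condition $(a_1)$ of [PP]. They are needed already for constant loops in $SU(2)$, and they agree with the rank-one statement [PP, Theorem 0.1].

**Theorem B.** *A loop $g\in LK$ has a triangular factorization if and only if*
$$g=k_1^*\,e^\chi\,k_2,\qquad k_1\in\mathcal K(U^-),\quad \chi\in L\mathfrak t,\quad k_2\in\mathcal K(U^+).$$
*The factors $k_1,e^\chi,k_2$ are unique, and $a(g)=a(k_1)a(k_2)$.*

Section 6 lifts both theorems to the central extension, which is the form in which [PP] states them.

## 3. Three lemmas

Let $\mathbf w_n\in LK$ represent $w_n$; it normalizes $A$. Put
$$N_n=\mathbf w_n^{-1}N^+\mathbf w_n,\qquad N_0=N^+.$$
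Then $AN_n$ is a closed subgroup of $LG$. The Lie algebra of $N_n$ contains $f_1,\dots,f_n$, because $w_n(-\tau_j)>0$ for $j\le n$.

For a matrix-valued loop $F$ put
$$\operatorname{Tr}F=\frac1{2\pi}\int_0^{2\pi}\operatorname{tr}F(e^{i\theta})\,d\theta,\qquad \|F\|^2=\operatorname{Tr}(F^*F).$$
The point of the first lemma is that its constant does not depend on $n$.

**Lemma 1 (trace inequality).** *If $t\in LK$, $\nu\in LU$ and $\nu t\in AN_n$, then*
$$\|t-1\|\le2\|\nu-1\|.$$

*Proof.* The loop $\nu t$ is pointwise conjugate to a loop $au$ with $a\in A$ and $u\in N^+$. By the mean value property and the arithmetic–geometric mean inequality,
$$\operatorname{Tr}(\nu t)=\operatorname{tr}(a\,u(0))=\operatorname{tr}a\ge d.$$
Also $\operatorname{Tr}(\nu-1)=0$, since $\nu$ is unipotent. Therefore
$$\tfrac12\|t-1\|^2=d-\operatorname{Re}\operatorname{Tr}t\le\operatorname{Re}\operatorname{Tr}\big((\nu-1)t\big)=\operatorname{Re}\operatorname{Tr}\big((\nu-1)(t-1)\big)\le\|\nu-1\|\,\|t-1\|.\qquad\square$$

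**Lemma 2 (crossing one wall).** *Let $n\ge1$.*

(i) *For each $u\in N_{n-1}$ there is $\zeta\in\mathbb C$ with $u\,\kappa_n(\zeta)^{-1}\in AN_n$.*

(ii) *For each $\zeta\in\mathbb C$, $\;N_n\,\kappa_n(\zeta)\subset\exp(\mathbb Cf_n)\,b_n(\zeta)\,N_{n-1}$.*

*Proof.* It suffices to find a group $R$, normalized by $i_n(SL_2(\mathbb C))$, with
$$N_{n-1}=\exp(\mathbb Ce_n)R,\qquad N_n=\exp(\mathbb Cf_n)R.\tag{2}$$
Indeed, (1) and (2) give
$$N_n\kappa_n(\zeta)=\exp(\mathbb Cf_n)\,\kappa_n(\zeta)R=\exp(\mathbb Cf_n)\,b_n(\zeta)\exp(-\bar\zeta e_n)R.$$
This implies (ii). It implies (i) on choosing $\zeta$ with $u\in\exp(-\bar\zeta e_n)R$.

To prove (2), conjugate by $\mathbf w_{n-1}$, so that $\tau_n$ is a simple root $\gamma$ and $N_{n-1}=N^+$. Let $\mathfrak r\subset\mathfrak n^+$ consist of the elements with zero $\gamma$-component. Then $[\mathfrak n^+,\mathfrak n^+]\subset\mathfrak r$. Every positive root other than $\gamma$ involves another simple root, so $\mathfrak r$ is stable under $i_n(SL_2(\mathbb C))$.

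Let $R$ be the group generated by $\exp\mathfrak r$. Then $\exp(\mathbb Ce_n)R$ is a subgroup of $N^+$. It contains a neighbourhood of $1$: an element near $1$ is $\exp(se_n+Y)$ with $s\in\mathbb C$ and $Y\in\mathfrak r$ small, and
$$\exp(-se_n)\exp(se_n+Y)\in\exp\mathfrak r$$
by the Campbell–Hausdorff series. The group $N^+$ is connected, since $u(\rho z)$, $0\le\rho\le1$, joins $u$ to a point of $U^+$. This proves the first equality in (2). Conjugating by a representative of $r_n$ in $i_n(SU(2))$ gives the second. $\square$

**Lemma 3 (unipotent loops).**

(i) *$LU=(LU\cap N^-)(LU\cap N^+)$. In particular, condition* (c) *is equivalent to $k\in LU\cdot AN^+$.*

(ii) *If $s:\bar D\to G$ is smooth and $s^{-1}\bar\partial s$ takes values in $\mathfrak u$, then $s\nu$ is holomorphic for some smooth $\nu:\bar D\to U$.*

*Proof.* Let $\mathfrak u_1=\mathfrak u$ and $\mathfrak u_{i+1}=[\mathfrak u,\mathfrak u_i]$. These are sums of root spaces, and they vanish for large $i$.

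(i) Split $X\in L\mathfrak u_i$ as $X_-+X_+$ with $X_\pm\in L\mathfrak u_i\cap\mathfrak n^\pm$. Then $e^{-X_-}e^Xe^{-X_+}\in\exp L\mathfrak u_{i+1}$. Iterate.

(ii) Suppose $\omega=s^{-1}\bar\partial s$ takes values in $\mathfrak u_i$. Solve $\bar\partial X=-\omega$ with $X:\bar D\to\mathfrak u_i$ smooth, by extending $-\omega$ with compact support and convolving with $1/(\pi z)$. Replacing $s$ by $se^X$ replaces $\omega$ by
$$e^{-X}\omega e^X+e^{-X}\bar\partial e^X\equiv\omega+\bar\partial X=0\pmod{\mathfrak u_{i+1}}.$$
Iterate. $\square$

## 4. Proof of Theorem A

Given a sequence $(\zeta_j)$, write $P_n=\kappa_n(\zeta_n)\cdots\kappa_1(\zeta_1)$.

The value of $\kappa_j(\zeta)$ at $z\in S^1$ is obtained by replacing $\zeta$ in the $2\times2$ matrix of (1) by $\zeta z^{-q_j}$ times a fixed phase, and then applying one of finitely many embeddings $SU(2)\to K$. Hence, uniformly in $j$,
$$\min(|\zeta|,1)\le C\|\kappa_j(\zeta)-1\|,\tag{3}$$
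$$\|\kappa_j(\zeta)-1\|_{C^p}\le C_p(1+q_j)^p|\zeta|\qquad(|\zeta|\le1).$$
Matrix-valued $C^p$ functions form a Banach algebra. So $P_n$ converges in $C^\infty$ whenever
$$\sum_j(1+q_j)^p|\zeta_j|<\infty\quad\text{for every }p.\tag{4}$$
Since $q_j\le j$, this holds for all rapidly decreasing sequences.

### (c) implies (b)

Let $k=lau$. Starting from $t_0=k\in lAN_0$, Lemma 2(i) produces $\zeta_1,\zeta_2,\dots$ successively such that
$$t_n:=kP_n^{-1}\in lAN_n\quad\text{for all }n.\tag{5}$$

The loop $\log l\in L\mathfrak u\cap\mathfrak n^-$ has a Fourier expansion $\sum_jx_jf_j$. By smoothness, $x_j=O((1+q_j)^{-p})$ for every $p$. So $(x_j)$ is rapidly decreasing, by (G). Put
$$l^{(n)}=\exp\sum_{j\le n}x_jf_j\in LU\cap N_n.$$
By (5), $l^{(n)}l^{-1}t_n\in AN_n$. Lemma 1 gives
$$\|k-P_n\|=\|t_n-1\|\le2\|l^{(n)}l^{-1}-1\|\le C_l\sum_{j>n}|x_j|,\tag{6}$$
where the last step uses that $\exp$ is Lipschitz on bounded sets.

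The right side of (6) is rapidly decreasing in $n$. Hence so is
$$\|\kappa_n(\zeta_n)-1\|=\|P_n-P_{n-1}\|,$$
and by (3) so is $\zeta_n$. Thus $P_n$ converges in $C^\infty$, and its limit is $k$ by (6).

### (b) implies (a)

Fix $M$ and apply Lemma 2(ii) repeatedly, starting from $1\in N_M$. Since $A$ normalizes each root subgroup, we obtain $y_j\in\exp(\mathbb Cf_j)$, $1\le j\le M$, such that
$$P_MP_n^{-1}\in y_M\cdots y_{n+1}\Big(\prod_{n<j\le M}b_j(\zeta_j)\Big)N_n\qquad(0\le n\le M).\tag{7}$$
For $n=0$ this is a triangular factorization of $P_M$, with
$$l(P_M)=y_M\cdots y_1\in LU,\qquad m(P_M)=1,\qquad a(P_M)=\prod_{j\le M}b_j(\zeta_j).$$
The last product converges in $A$, because $\sum|\zeta_j|^2<\infty$ and the $h_j$ take finitely many values.

Let $v$ be as in (a), of weight $\lambda$. Then
$$P_M^{-1}v=a(P_M)^{-\lambda}\,u(P_M)^{-1}v.$$
This is holomorphic, and its value at $0$ is $a(P_M)^{-\lambda}v$ modulo higher weights. By the maximum principle, the limit $k^{-1}v$ is holomorphic and has the required value at $0$.

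The same argument applies to the tail $t_n=kP_n^{-1}$, whose first $n$ parameters are zero. So $t_n^{-1}v$ is holomorphic. For large $n$ we have $|t_n^{-1}v-v|<|v|$ on the circle, hence on $D$, and so $t_n^{-1}v$ has no zero. By (1), $P_n^{-1}$ is a Laurent polynomial with values in $G$ for $z\ne0$. Therefore $k^{-1}v=P_n^{-1}(t_n^{-1}v)$ has no zero in $D\setminus\{0\}$.

### (a) implies (c)

Let $v_i$ be nonzero $U$-fixed vectors in the fundamental representations $V_i$. Put
$$\mathbf v=(v_i)\in E=\prod_i(V_i\setminus\{0\}).$$
The flag variety $G/HU$ embeds as a closed subvariety of $\prod_i\mathbb P(V_i)$. Since $G$ is simply connected, the weights of the $v_i$ identify $H$ with $\prod_i\mathbb C^*$. Thus the orbit $G\mathbf v\cong G/U$ is the full preimage of the flag variety in $E$. In particular it is a submanifold cut out in $E$ by polynomial equations.

By (a), $F=k^{-1}\mathbf v$ extends to a smooth map $\bar D\to E$, holomorphic in $D$. It satisfies those equations on the circle, hence on $D$. By the Iwasawa decomposition, $KA\to G\mathbf v$ is a diffeomorphism. So $F=s\mathbf v$ for a smooth map $s:\bar D\to G$.

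The equation $\bar\partial F=0$ says that $s^{-1}\bar\partial s$ takes values in $\mathfrak u$. By Lemma 3(ii) we may take $s$ holomorphic.

The condition at $0$ gives $s(0)\in U^+AU$. For $U=U^+$ this is because $s(0)\mathbf v\in A\mathbf v$. For $U=U^-$ it is the Gauss decomposition, since each $s(0)v_i$ has positive $v_i$-component. After multiplying $s$ on the right by a constant in $U$, we have $s\in N^+A$. Finally $ks$ fixes $\mathbf v$ on the circle, so $ks\in LU$. Hence $k\in LU\cdot AN^+$, which is (c) by Lemma 3(i).

### The product formula and uniqueness

Suppose $k=\lim P_M=lau$. By continuity of the triangular factors, $l(P_M)\to l$ and $a=\prod_jb_j(\zeta_j)$.

Since $y_n\cdots y_1\in N_n$, (7) gives $P_MP_n^{-1}\in l(P_M)AN_n$. Letting $M\to\infty$ gives $kP_n^{-1}\in lAN_n$. Lemma 1 with $\nu=1$ shows that $LK\cap AN_n=\{1\}$, so this coset contains only one element of $LK$. Thus $k$ determines every $P_n$, and hence every $\zeta_n$.

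### Laurent polynomials

Let $k$ be a Laurent polynomial. Then $k^{-1}v$ is one too, so it is holomorphic exactly when it is a polynomial in $z$. It cannot vanish at $z\ne0$, since $k(z)\in G$ there. So the two forms of (a) agree.

If (c) holds, the Fourier series of $l=ku^{-1}a^{-1}$ has only finitely many negative terms, so $l$ is a polynomial in $z^{-1}$. Then only finitely many $x_j$ are nonzero, and (6) gives $k=P_n$ for large $n$. $\square$

## 5. Proof of Theorem B

For $\chi=\sum\chi_qz^q\in L\mathfrak h$, write $\chi=\chi_-+\chi_0+\chi_+$ according to the sign of $q$. Then $e^{\chi_\pm}\in N^\pm$.

Suppose $g=k_1^*e^\chi k_2$, with $k_i=l_ia_iu_i$ as in (c). Both $l_1^*$ and $l_2$ lie in $LU^+$, which is normalized by $LH$. Collect them into one element of $LU^+$ and split it by Lemma 3(i). This gives $\nu_\pm\in LU^+\cap N^\pm$ with
$$g=u_1^*a_1\,l_1^*e^\chi l_2\,a_2u_2=\big(u_1^*e^{\chi_-}\nu_-\big)\big(a_1e^{\chi_0}a_2\big)\big(\nu_+e^{\chi_+}u_2\big).\tag{8}$$
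This is a triangular factorization with $a(g)=a_1a_2$.

For the converse, note that for either choice of $U$, every $y\in N^+$ can be written uniquely as
$$y=\nu e^\phi k,\qquad \nu\in LU,\quad k\in LK,\quad \phi\in L\mathfrak h\text{ holomorphic},\quad \phi(0)\in\mathfrak a.\tag{9}$$
Indeed, the pointwise Iwasawa decomposition gives $y=\nu e^\xi k'$ with $\xi\in L\mathfrak a$. The only admissible $\phi$ with $\mathfrak a$-part $\xi$ is $\xi_0+2\xi_+$, and then $k=e^{\xi-\phi}k'$. Moreover $k=e^{-\phi}\nu^{-1}y\in LU\cdot AN^+$, so $k\in\mathcal K(U)$.

Given $g=lmau\in LK$, write $l^*=\nu_1e^{\phi_1}k_1$ using $U^-$, and $u=\nu_2e^{\phi_2}k_2$ using $U^+$. Then
$$k_1gk_2^{-1}=e^{\phi_1^*}\nu_1^*\,ma\,\nu_2e^{\phi_2}\in e^\chi LU^+,\qquad \chi=\phi_1^*+\log(ma)+\phi_2,$$
for any logarithm of $ma$ in $\mathfrak h$. The left side takes values in $K$, and $K\cap HU^+=T$. So it equals $e^\chi$, and $\chi\in L\mathfrak t$.

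Finally, for any factorization $g=k_1^*e^\chi k_2$, substitute $u_i=a_i^{-1}l_i^{-1}k_i$ in (8). This shows that $k_1$ and $k_2$ are the unitary factors in (9) of $l(g)^*$ and $u(g)$. They are therefore unique, and so is $e^\chi$. $\square$

## 6. The central extension

We recall the standard setting [PS]. Normalize the invariant bilinear form so that long roots have square length $2$. The central extension $\tilde LG$ of $LG$ by $\mathbb C^*$ has Lie algebra $L\mathfrak g\oplus\mathbb Cc$, with
$$[xz^p,yz^q]=[x,y]z^{p+q}+p\,\delta_{p+q,0}\langle x,y\rangle c.$$
It contains a locally trivial circle extension $\tilde LK$ of $LK$. The involution $*$ lifts, and is inversion on $\tilde LK$. The groups $N^\pm$ lift smoothly to subgroups with Lie algebras $\mathfrak n^\pm$. The preimage of $H$ is $\tilde T\times\tilde A$, where
$$\tilde T=\exp(\mathfrak t+i\mathbb Rc),\qquad\tilde A=\exp(\mathfrak a+\mathbb Rc).$$

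Consequently $\tilde g$ has a factorization $l\tilde m\tilde au$ exactly when its image $g$ has a triangular factorization. The factors are again unique and continuous. Define $\tilde h_j=[e_j,f_j]$, $\tilde b_j$ and $\tilde\kappa_j$ as before, using the extended bracket.

**Theorem C.**

(1) *Fix a word as in Theorem A. For $\tilde k\in\tilde LK$ with image $k$, the following are equivalent:*

- *$k$ satisfies* (a), *and $\tilde m(\tilde k)=1$;*
- *$\tilde k=\lim\tilde\kappa_n(\zeta_n)\cdots\tilde\kappa_1(\zeta_1)$ for a rapidly decreasing sequence $(\zeta_j)$;*
- *$\tilde k=l\tilde au$ with $l\in LU\cap N^-$, $\tilde a\in\tilde A$ and $u\in N^+$.*

*In that case $\tilde a=\prod_j(1+|\zeta_j|^2)^{-\tilde h_j/2}$. The Laurent polynomial version holds as well.*

(2) *An element $\tilde g\in\tilde LK$ has a triangular factorization if and only if*
$$\tilde g=\tilde k_1^*\exp(\tilde\chi)\tilde k_2,$$
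*with $\tilde k_1,\tilde k_2$ as in* (1) *for $U^-,U^+$ respectively, and $\tilde\chi=\chi+isc\in L\mathfrak t\oplus i\mathbb Rc$. In that case*
$$\tilde a(\tilde g)=\tilde a(\tilde k_1)\,\tilde a(\exp\tilde\chi)\,\tilde a(\tilde k_2),\qquad \tilde a(\exp\tilde\chi)=\exp\Big(-\frac12\sum_{q>0}q\langle\chi_q,\chi_q^*\rangle\,c\Big).$$

In particular $\tilde a(\exp\tilde\chi)$ is central. Expanding $c$ in simple coroots gives the formula for it in [PP, Theorem 4.1(b)].

*Proof.* (1) The proof of Lemma 2 holds unchanged in $\tilde LG$, because $N^+$ lifts and the brackets of $e_n$ and $f_n$ with $\mathfrak r$ have no central term. So (7) holds there too. The lifted partial products $\tilde P_n$ therefore have diagonal factor $\prod_{j\le n}\tilde b_j(\zeta_j)\in\tilde A$.

Let $k=\lim P_n\in\mathcal K(U)$. Exactly one lift $\tilde k\in\tilde LK$ has $\tilde m(\tilde k)=1$. By local triviality, there are elements $\epsilon_n$ of the central circle with $\epsilon_n\tilde P_n\to\tilde k$. Continuity of $\tilde m$ and $\tilde a$ gives
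$$\epsilon_n\to1,\qquad \prod_{j\le n}\tilde b_j(\zeta_j)\to\tilde a(\tilde k).$$
Thus $\tilde P_n\to\tilde k$. By Theorem A, each of the three conditions now says that $k\in\mathcal K(U)$ and that $\tilde k$ is this particular lift.

(2) Theorem B gives the equivalence, since a factor from the central circle can be absorbed in $\exp\tilde\chi$.

The bracket $[\chi_+,\chi_-]=-\sum_{q>0}q\langle\chi_q,\chi_q^*\rangle c$ is central, so
$$\exp\tilde\chi=e^{\chi_-}\,Z\,e^{\chi_+},\qquad Z=\exp\big(\chi_0+isc+\tfrac12[\chi_+,\chi_-]\big).$$
This gives $\tilde a(\exp\tilde\chi)$.

Since $\langle\mathfrak h+\mathfrak u^+,\mathfrak u^+\rangle=0$, the space $L\mathfrak u^+$ is a nilpotent subalgebra of the extension, normalized by $L\mathfrak h$. Its exponential is therefore a lift of $LU^+$ normalized by $\exp L\mathfrak h$. This lift agrees with those of $N^\pm$ on $LU^+\cap N^\pm=\exp(L\mathfrak u^+\cap\mathfrak n^\pm)$. So (8) holds in $\tilde LG$, with middle factor $\tilde a(\tilde k_1)\,Z\,\tilde a(\tilde k_2)$. This gives $\tilde a(\tilde g)$. $\square$

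## 7. The growth condition is necessary

**Proposition.** *If an adapted word fails* (G), *then some $k\in LK$ satisfies* (a) *and* (c) *but not* (b).

*Proof.* Choose $j_1<j_2<\cdots$ with $j_s\ge2^s(1+q_{j_s})^s$. Put $\zeta_{j_s}=1/j_s$, and $\zeta_j=0$ for all other $j$. This sequence satisfies (4) but is not rapidly decreasing.

The proofs of convergence, of (b) $\Rightarrow$ (a) $\Rightarrow$ (c), and of uniqueness used only (4), and did not use (G). So $k=\lim P_n$ satisfies (a) and (c), and no other sequence satisfying (4) represents it. In particular no rapidly decreasing sequence does. $\square$
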